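\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bK}{\mathbb K}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\mldeg}{mldeg}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[The ML Degree of Scaled Varieties]{The Maximum Likelihood Degree of Scaled Projective Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
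Rescaling the coordinates of a projective variety can lower its maximum likelihood (ML) degree. For toric varieties, this is known to happen exactly on the zero set of the principal $A$-determinant. We construct a principal determinant for an arbitrary irreducible variety $V$, and we prove that its order of vanishing at a scaling lies between the drop of the ML degree and $\dim V$ times that drop. We find the optimal region for the two normalized quantities in each dimension. In a family of scalings of positive ML degree, the ML degree falls exactly where the order of vanishing rises. The ML degree is not determined by the germ of the principal determinant, but we compute it exactly from the principal determinants of $\dim V+1$ Veronese embeddings.
\end{abstract}

\maketitle

\section{Introduction}

Let $V\subset\bP^{n-1}$ be an irreducible complex projective variety of dimension $r\geq1$ that lies in no coordinate hyperplane. Its nonnegative points, normalized to have coordinate sum one, form a statistical model with $n$ states. Given a data vector $u$, maximum likelihood estimation asks for the maximum on this model of
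\[
\ell_u(p)=\frac{p_1^{u_1}\cdots p_n^{u_n}}{p_+^{\,u_+}},
\]
where the subscript $+$ denotes the sum of the coordinates.

\begin{definition}[\cite{CHKS06,HKS05}]
The \emph{ML degree} $\mldeg(V)$ counts, for generic $u$, the complex critical points of $\ell_u$ on the smooth locus of $V$ at which $p_1\cdots p_np_+\neq0$.
\end{definition}

A \emph{scaling} is a vector $c\in(\bC^*)^n$. We put $c\circ p=(c_1p_1,\dots,c_np_n)$ and $V^c=c\circ V$. The scaling is \emph{admissible} if $L_c(p)=\sum_jc_jp_j$ does not vanish identically on $V$. This says only that $\ell_u$ is defined somewhere on $V^c$.

Am\'endola et al.\ \cite[Theorem 13]{ABB19} proved that, for the toric variety $V$ of an integer matrix $A$, the ML degree of $V^c$ is smaller than its generic value $\deg V$ exactly when the principal $A$-determinant $E_A$ of \cite{GKZ94} vanishes at $c$. In terms of Euler characteristics this is also in the work of Esterov \cite{Est13}. At a general zero of one irreducible factor of $E_A$, the drop equals the exponent of that factor \cite{Est13}, \cite[Theorem 2.5]{FM24}. At other points it is an alternating sum of local Euler obstructions, which also involves discriminantal varieties of higher codimension \cite{Mat25}. The set of vanishing factors determines the drop for a product of two projective spaces \cite{CHKO24}, but not for a product of three \cite{HKNR26}. Algorithms for the level sets of the ML degree are given in \cite{TW24}.

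Beyond the toric case, Matsubara-Heo \cite{Mat25} showed that the Euler characteristic of a flat family of very affine local complete intersections drops in pure codimension one. This applies to the ML degree when $V$ is smooth in the torus \cite{Huh13}. An analogue of $E_A$ for reciprocal linear spaces was introduced in \cite{MT26}.

We remove the toric hypothesis from the theorem of \cite{ABB19}, allowing arbitrary singularities, and we make the theorem quantitative at every scaling. Write $\mult_c$ for the order of vanishing at $c$. Let $b_0(c)=\mldeg(V^c),b_1(c),\dots,b_r(c)$ be the coefficients of the ML bidegree of $V^c$ \cite{HS14}, recalled in Section~\ref{sec:prelims}.

\begin{theorem}[Main result]\label{thm:main}
Let $N$ be the ML degree of a generic scaling of $V$. The polynomial $E_V$ of Definition~\ref{def:E} is nonzero and homogeneous, it equals $E_A$ when $V$ is toric, and it has the following properties.
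\begin{enumerate}
\item[(a)] Let $c$ be admissible, $\mu=\mldeg(V^c)$ and $\delta=N-\mu$. Then $\delta\geq0$ and
\[
\delta\ \leq\ \mult_cE_V\ \leq\ N\sum_{i=1}^r\Bigl(1-(\mu/N)^{i/r}\Bigr)\ \leq\ r\delta .
\]
In particular, $\mu<N$ if and only if $E_V(c)=0$. If $\mu>0$, then also $\mult_cE_V\leq\binom{\delta+1}{2}$, so $\mu=N-1$ if and only if $c$ is a simple zero of $E_V$.
\item[(b)] For every admissible $c$,
\[
\deg E_V-\mult_cE_V=b_0(c)+b_1(c)+\dots+b_r(c).
\]
\item[(c)] Let $Z$ be an irreducible variety of admissible scalings whose general point $c'$ satisfies $\mldeg(V^{c'})>0$. For every $c\in Z$,
\[
\mldeg(V^c)<\mldeg(V^{c'})\quad\Longleftrightarrow\quad\mult_cE_V>\mult_{c'}E_V .
\]
\end{enumerate}
\end{theorem}

The bounds in (a) are optimal already for toric varieties (Theorem~\ref{thm:range} and Example~\ref{ex:segre}). They cannot be replaced by a formula in terms of the analytic germ of $E_V$ at $c$ (Proposition~\ref{prop:germ}). There is, however, an exact formula that uses $r+1$ principal determinants (Theorem~\ref{thm:exact}). Part (b) is a logarithmic counterpart of the formulas of Dimca, Parusi\'nski and Aluffi--Cukierman for multiplicities of the dual of a smooth variety \cite{Dim86,Par91,AC93}.

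\begin{example}[Veronese surface]
Here $r=2$ and $N=4$, and a scaling is a symmetric $3\times3$ matrix with nonzero entries. The polynomial $E_V$ is the product of its principal minors. By \cite[Section 5]{ABB19}, both
\[
\begin{pmatrix}-2&2&2\\2&-2&2\\2&2&-2\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}2&2&2\\2&2&2\\2&2&2\end{pmatrix}
\]
have ML degree one. Part (a) gives $3\leq\mult_cE_V\leq5$. At both matrices the three principal $2\times2$ minors vanish simply. The determinant is nonzero at the first and has a double zero at the second, so both bounds are attained. By (c), no irreducible family of scalings of ML degree one contains both matrices.
\end{example}

Section~\ref{sec:prelims} constructs $E_V$. Parts (a) and (b) of Theorem~\ref{thm:main} are proved in Section~\ref{sec:principal}, and part (c) in Section~\ref{sec:families}. Section~\ref{sec:veronese} uses Veronese embeddings to obtain the exact formula and the optimality of the bounds. Section~\ref{sec:segre} treats Segre embeddings and joins.

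\section{Preliminaries}\label{sec:prelims}

In this section we write the likelihood equations of all scalings of $V$ as linear projections of one variety. Its Chow form gives the principal determinant. For $V=\bP^{n-1}$ the construction yields $E_V=c_1\cdots c_n$ and $b_0=\dots=b_r=1$, and Theorem~\ref{thm:main} is clear. So we assume $V\neq\bP^{n-1}$ from now on.

\subsection{Likelihood equations}
We use the standard description of critical points by logarithmic conormal vectors; see \cite{HS14,MRWW22}. Let $\widehat V\subset\bC^n$ be the cone over $V$, and let $\widehat V^\circ$ be the set of its smooth points in $(\bC^*)^n$. Put
\[
Y^\circ=\Bigl\{(p,w)\in\widehat V^\circ\times\bC^n\ :\ \sum_jw_j\tau_j/p_j=0\ \text{ for all }\tau\in T_p\widehat V\Bigr\}.
\]
This is a vector bundle of rank $n-r-1$ over $\widehat V^\circ$. Its closure $Y\subset\bC^{2n}$ is irreducible of dimension $n$, and it is stable under multiplying $p$ and $w$ by independent scalars. Taking $\tau=p$ shows that $w_+=0$ on $Y$. Let $X\subset\bP^{2n-1}$ be the projectivization of $Y$, so that $\dim X=n-1$. We set $N=\deg X$. Corollary~\ref{cor:bounds} will show that this is the generic ML degree. For any $c\in\bC^n$ define
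\[
\pi_c(p,w)=c\circ p+w .
\]

For admissible $c$, the critical points of $\ell_u$ on $V^c$ correspond to those of $p^u/L_c(p)^{u_+}$ on $V$. The \emph{likelihood correspondence} $\cL_c\subset\bP^{n-1}\times\bP^{n-1}$ is the closure of the set of pairs $([p],[u])$ with $u_+\neq0$ such that $[p]$ is a critical point of the latter function.

\begin{proposition}\label{prop:birational}
For admissible $c$, the map $(p,w)\mapsto([p],[\pi_c(p,w)])$ is birational from $X$ to $\cL_c$.
\end{proposition}

\begin{proof}
Let $u_+\neq0$, and let $p\in\widehat V^\circ$ satisfy $L_c(p)\neq0$. Rescale $p$ so that $L_c(p)=u_+$. The logarithmic differential of $p^u/L_c(p)^{u_+}$ at $p$ is then $\sum_j(u_j-c_jp_j)\,dp_j/p_j$. Hence $[p]$ is critical exactly when $(p,u-c\circ p)\in Y^\circ$. Conversely, if $(p,w)\in Y^\circ$ and $u=\pi_c(p,w)$, then $L_c(p)=u_+$ because $w_+=0$.
\end{proof}

Let $b_i(c)$ be the number of points of $\cL_c$ for which $[p]$ lies on $i$ general hyperplanes and $[u]$ lies in a general $i$-plane. These numbers are the coefficients of the \emph{ML bidegree}. We have $b_0(c)=\mldeg(V^c)$, and $b_i(c)=0$ for $i>r$.

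One consequence of the definition of $Y^\circ$ will be used twice. Let $(p,w)$ be a point of $Y^\circ$ with coordinates in a field containing $\bC$. Let $\partial$ be a derivation of that field which kills the coefficients of a set of generators of the ideal of $V$. Differentiating these generators shows that $\partial p$ is tangent to $\widehat V$ at $p$. Therefore
\begin{equation}\label{eq:conormal}
\sum_jw_j\,\frac{\partial p_j}{p_j}=0 .
\end{equation}

\subsection{The principal determinant}
Let $R(\lambda_1,\dots,\lambda_n)$ be the Chow form of $X$, written as a polynomial in the coefficients of $n$ linear forms on $\bC^{2n}$. We recall its standard properties; see \cite[Chapter 3]{GKZ94} and \cite[Section 2]{DS15}. It is irreducible, has degree $N$ in each $\lambda_i$, and vanishes exactly when the forms have a common zero on $X$. Applying a matrix $\alpha$ to the list of forms multiplies $R$ by $\det(\alpha)^N$. If $n-1$ of the forms cut $X$ in a zero-dimensional cycle $[y_1]+\dots+[y_N]$, then as a function of the remaining form $\lambda$,
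\begin{equation}\label{eq:poisson}
R=\kappa\,\lambda(y_1)\cdots\lambda(y_N)\qquad\text{for some }\kappa\neq0 .
\end{equation}
These facts hold over every algebraically closed extension of $\bC$.

\begin{definition}\label{def:E}
The \emph{principal determinant} of $V$ is
\[
E_V(c)=R(c_1p_1+w_1,\ \dots,\ c_np_n+w_n).
\]
It is defined up to a nonzero constant.
\end{definition}

The base locus of $\pi_c$ on $X$ is identified, through $[p]$, with
\[
B_c=\{[p]\in V:\ (p,-c\circ p)\in Y\}\ \subset\ V\cap\{L_c=0\}.
\]
So $E_V(c)=0$ exactly when $B_c\neq\emptyset$. This condition is invariant under multiplying $c$ by a nonzero scalar, so $E_V$ is homogeneous. For admissible $c$ we have $\dim B_c\leq r-1$.

Now let $V$ be the toric variety of $A=(a_1\,\cdots\,a_n)\in\bZ^{r\times n}$. Let $\widehat A$ be $A$ with a row of ones added, and put $f=\sum_jc_j\theta^{a_j}$. The entries of $\widehat A(c\circ p)$ are the linear forms that correspond to $f,\theta_1\partial_1f,\dots,\theta_r\partial_rf$. By definition, $E_A(c)$ is the value of the Chow form $R_A$ of $V$ at these forms.

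\begin{proposition}\label{prop:toric}
If $V$ is toric, then $N=\deg V$ and $E_V=E_A$.
\end{proposition}

\begin{proof}
Here $Y=\widehat V\times\ker\widehat A$. So $X$ is a cone over $V$, and $N=\deg V$. Complete $\widehat A$ to an invertible matrix by adding a block $A'$ of rows. Up to a constant, $E_V(c)=R\bigl(\widehat A(c\circ p),A'\pi_c\bigr)$. The block $A'$ maps $\ker\widehat A$ isomorphically onto $\bC^{n-r-1}$. Hence $R(\lambda_0(p),\dots,\lambda_r(p),A'\pi_c)$, as a polynomial in $c$ and the $\lambda_i$, vanishes exactly when the $\lambda_i$ have a common zero on $V$. It is therefore a constant times a power of $R_A(\lambda_0,\dots,\lambda_r)$. Comparing degrees in $\lambda_0$ shows that the exponent is one.
\end{proof}

In the toric case, $[p]$ is critical for $u$ exactly when $[\widehat Au]=[\widehat A(c\circ p)]$. So $b_i(c)$ counts the points of $V$ on $i$ general hyperplanes that are sent into a general $i$-plane by the \emph{toric polar map}
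\[
V\dashrightarrow\bP^r,\qquad p\mapsto[\widehat A(c\circ p)].
\]
The multidegrees of such maps are studied in \cite{FMS22}. If $E_A(c)\neq0$, the map is a linear projection without base points, and $b_0(c)=\dots=b_r(c)=\deg V$.

\subsection{ML bidegrees and the base locus}
We return to arbitrary $V$ and let $c\in\bC^n$. Since $V\neq\bP^{n-1}$, the map $\pi_c$ is not identically zero on $Y$. Let $G_c\subset X\times\bP^{n-1}$ be the closure of its graph. Let $H$ and $M$ be the hyperplane classes of the two factors, and put
\[
e_i=H^iM^{n-1-i},\qquad\delta_i(c)=N-e_i\qquad(0\leq i\leq n-1).
\]
Let $P$ be the hyperplane class of the map $[p]$, on the closure of the graph of this map over $G_c$. By Proposition~\ref{prop:birational}, $b_i(c)=P^iM^{n-1-i}$ for admissible $c$. We take this as the definition of $b_i(c)$ for all other $c\in\bC^n$. The map $(p,w)\mapsto([p],[w])$ has positive-dimensional fibers on $X$, so $b_i(0)=0$ for all $i$.

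\begin{lemma}\label{lem:degrees}
For every $c\in\bC^n$ the following hold.
\begin{enumerate}
\item[(i)] We have $\delta_0(c)\geq\delta_1(c)\geq\dots\geq0$, and $\delta_i(c)>0$ exactly when $i\leq\dim B_c$.
\item[(ii)] We have $e_i^2\geq e_{i-1}e_{i+1}$ for $0<i<n-1$.
\item[(iii)] There are integers $\beta_i$ independent of $c$, with $\beta_0=N$, such that $b_i(c)=\beta_i-\delta_i(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The variety $G_c$ is the blow-up of $X$ along the base scheme of $\pi_c$. Thus $M=H-D$, where $D$ is an effective Cartier divisor that maps onto $B_c$. It follows that
\[
\delta_i(c)=H^i\bigl(H^{n-1-i}-M^{n-1-i}\bigr)=\sum_{j=i}^{n-2}D\cdot H^jM^{n-2-j}.
\]
(The summands are the degrees of the St\"uckrad--Vogel cycles; see \cite{vG91}.) They are nonnegative, and they vanish for $j>\dim B_c$. For $j=\dim B_c$, cutting $D$ by $j$ general hyperplanes from the first factor leaves a nonempty effective cycle contained in finitely many fibers over $X$. The class $M$ is ample on these fibers, so this summand is positive. This proves (i).

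Part (ii) is the Khovanskii--Teissier inequality for two nef classes on an irreducible projective variety \cite[Section 1.6]{Laz04}.

For (iii), put $\beta_i=P^iH^{n-1-i}$. This number can be computed on the graph of $[p]$ over $X$, so it does not depend on $c$. The sections $p_1,\dots,p_n$ of $H$ have no common zero on $D$, so $P$ and $H$ agree near $D$. Since $H^{n-1-i}-M^{n-1-i}$ is a multiple of $D$, we get
\[
\beta_i-b_i(c)=P^i\bigl(H^{n-1-i}-M^{n-1-i}\bigr)=H^i\bigl(H^{n-1-i}-M^{n-1-i}\bigr)=\delta_i(c).\qedhere
\]
\end{proof}

\section{ML degree and principal determinant}\label{sec:principal}

We compute $\mult_cE_V$ by restricting $E_V$ to a general line $c+t\gamma$. Such a line moves only $n$ of the $2n^2$ arguments of the Chow form, so it is a very special direction for $R$. The following lemma controls this direction.

Fix $c\in\bC^n$ and a countable algebraically closed field $\Bbbk\subset\bC$ over which $V$ and $c$ are defined. Let $\gamma\in\bC^n$ have algebraically independent coordinates over $\Bbbk$. Let $\bK$ be the field of Puiseux series in $t$ over $\bC$. For a vector $y$ over $\bK$, write $\val y$ for the least valuation of a coordinate. If $\val y\geq0$, write $\bar y$ for its value at $t=0$.

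\begin{lemma}\label{lem:key}
If $y\in Y(\bK)$ and $\val y=0$, then $\val\pi_{c+t\gamma}(y)\leq1$. In particular, $\pi_{c+t\gamma}$ has no base point on $X$ over $\bK$, and $E_V\neq0$.
\end{lemma}

\begin{proof}
Suppose that the valuation exceeds one, and write $\bar y=(\bar p,\bar w)$. Then $\bar w=-c\circ\bar p$, so $\bar p\neq0$, and the leading term of $\pi_c(y)$ is $-t\,\gamma\circ\bar p$. Hence $([\bar y],[\gamma\circ\bar p])\in G_c$. Choose a branch of a curve in $G_c$ through this point whose generic point lies over $Y^\circ$. It gives a point $(p,w)\in Y^\circ(\bC((s)))$ with
\[
(p,w)=\bar y+O(s),\qquad u:=\pi_c(p,w)=s^m\xi+O(s^{m+1}),\qquad\xi=\lambda\,\gamma\circ\bar p,
\]
where $m\geq1$ and $\lambda\in\bC^*$. For every derivation $\partial$ of $\bC((s))$ over $\Bbbk$, equation \eqref{eq:conormal} and $w_+=0$ give
\begin{equation}\label{eq:exact}
\sum_ju_j\frac{\partial p_j}{p_j}=\sum_jc_j\,\partial p_j=\partial u_+ .
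\end{equation}
We compare the coefficients of $s^m$ for two kinds of derivations. In both cases $\partial p_j/p_j$ has no pole.

First take $\partial=s\,d/ds$. We obtain $\sum_j\xi_j\ord_s(p_j)=m\xi_+$. The left side is zero, because $\xi_j=0$ whenever $\bar p_j=0$. Thus $\xi_+=0$, that is, $\sum_j\gamma_j\bar p_j=0$.

Next let $\partial$ be a derivation of $\bC$ over $\Bbbk$, applied to series coefficient by coefficient. We obtain $\lambda\sum_j\gamma_j\,\partial\bar p_j=\partial\xi_+=0$. Differentiating $\sum_j\gamma_j\bar p_j=0$ now gives $\sum_j\bar p_j\,\partial\gamma_j=0$. The $\gamma_j$ are algebraically independent over $\Bbbk$, so the values $\partial\gamma_j$ can be prescribed freely. Hence $\bar p=0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:identity}
For every $c\in\bC^n$,
\[
\mult_cE_V=\sum_{i=0}^r\delta_i(c)=\deg E_V-\sum_{i=0}^rb_i(c).
\]
\end{theorem}

\begin{proof}
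Choose linear forms $h_1,\dots,h_n$ on $\bC^{2n}$ and $\alpha_1,\dots,\alpha_n$ on $\bC^n$ whose coefficients, taken together, are algebraically independent over $\Bbbk(\gamma)$. Put $\lambda_j(y)=\alpha_j(\pi_{c+t\gamma}(y))$ and
\[
R_i=R(h_1,\dots,h_i,\lambda_{i+1},\dots,\lambda_n)\in\bC[t]\qquad(0\leq i\leq n).
\]
Then $R_n$ is a nonzero constant. Also $R_0$ is a nonzero constant times $E_V(c+t\gamma)$, so $\val R_0=\mult_cE_V$. We claim that
\begin{equation}\label{eq:step}
\val R_i-\val R_{i+1}=\delta_i(c)\qquad(0\leq i\leq n-1).
\end{equation}

Consider the $n-1$ forms $h_1,\dots,h_i,\lambda_{i+2},\dots,\lambda_n$ common to $R_i$ and $R_{i+1}$. By Lemma~\ref{lem:key}, they are generic members of linear systems without base points. So they cut $X$ over $\bK$ in a zero-dimensional cycle $[y_1]+\dots+[y_N]$. Let $\Bbbk'\subset\bC$ be the algebraic closure of the field generated over $\Bbbk(\gamma)$ by the coefficients of $h_1,\dots,h_i,\alpha_{i+2},\dots,\alpha_n$. We may take the coordinates of each $y_j$ to be Puiseux series over $\Bbbk'$, with $\val y_j=0$. Neither $h_{i+1}$ nor $\alpha_{i+1}$ vanishes on a nonzero vector over $\Bbbk'$. Hence
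\[
\val h_{i+1}(y_j)=0,\qquad\val\lambda_{i+1}(y_j)=\val\pi_{c+t\gamma}(y_j)=:\varepsilon_j .
\]
By \eqref{eq:poisson}, the left side of \eqref{eq:step} equals $\sum_j\varepsilon_j$. By Lemma~\ref{lem:key}, $0\leq\varepsilon_j\leq1$.

Now impose on the points $([y],[u])$ of $G_c$ the equations
\[
h_1(y)=\dots=h_i(y)=0,\qquad\alpha_{i+2}(u)=\dots=\alpha_n(u)=0 .
\]
By Bertini's theorem they have exactly $e_i$ solutions. All of them are transverse and lie over smooth points of $X$ outside the base locus. By Hensel's lemma, each is the reduction of exactly one $[y_j]$, counted with multiplicity, and then $\varepsilon_j=0$.

Conversely, suppose $\varepsilon_j<1$. Then $\pi_{c+t\gamma}(y_j)$ and $\pi_c(y_j)$ have the same leading coefficient $\xi$. So $([\bar y_j],[\xi])$ lies on $G_c$, and it is one of the $e_i$ solutions. Thus exactly $e_i$ of the numbers $\varepsilon_j$ are $0$, and the other $N-e_i$ are $1$. This proves \eqref{eq:step}.

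Summing \eqref{eq:step} gives the first equality, since $\delta_i(c)=0$ for $i>r$ by Lemma~\ref{lem:degrees}(i). At $c=0$, this equality and Lemma~\ref{lem:degrees}(iii) give $\deg E_V=\beta_0+\dots+\beta_r$. The second equality follows.
\end{proof}

This proves Theorem~\ref{thm:main}(b).

\begin{corollary}\label{cor:bounds}
The generic ML degree of $V^c$ is $N=\deg X$, and Theorem~\ref{thm:main}(a) holds. The equality $\delta=\mult_cE_V$ holds if and only if $B_c$ is finite.
\end{corollary}

\begin{proof}
Let $c$ be admissible. By Lemma~\ref{lem:degrees}, we have $\mu=e_0\leq e_1\leq\dots\leq e_r=N$ and $\delta=\delta_0(c)$. If $E_V(c)\neq0$, then $B_c$ is empty and $\mu=N$. Theorem~\ref{thm:identity} gives $\mult_cE_V\geq\delta$, with equality exactly when $\delta_1(c)=0$, that is, when $B_c$ is finite.

If $\mu>0$, then $\log e_i$ is concave in $i$, so $e_{r-i}\geq N(\mu/N)^{i/r}$ for $1\leq i\leq r$. The same inequality is trivial if $\mu=0$. Therefore
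\[
\mult_cE_V=\sum_{i=1}^r(N-e_{r-i})\leq N\sum_{i=1}^r\Bigl(1-(\mu/N)^{i/r}\Bigr)\leq r\delta .
\]

Finally let $\mu>0$. The ratios $e_{i+1}/e_i$ are nonincreasing and at least one, so $e_i=e_{i+1}$ forces $e_i=N$. Hence the integers $\delta_i(c)$ decrease strictly until they reach zero, and their sum is at most $\binom{\delta+1}2$.
\end{proof}

\begin{remark}
The case $i=0$ of the proof of Theorem~\ref{thm:identity} describes the homotopy $c+t\gamma$ for admissible $c$ and generic data. Normalize the $N$ critical points on $V^{c+t\gamma}$ to have coordinate sum one. As $t\to0$, exactly $\mldeg(V^c)$ of them converge, and each of the others grows like $1/|t|$.
\end{remark}

\subsection{Irreducible factors}
The description of the factors of $E_A$ as discriminants, and Esterov's interpretation of their exponents, extend to all $V$.

\begin{proposition}\label{prop:factors}
Let $\Delta$ be an irreducible factor of $E_V$. Then $\{\Delta=0\}$ is projectively dual to a subvariety of $V$. If $\Delta$ is not a coordinate, its exponent in $E_V$ equals $N-\mldeg(V^c)$ for a general zero $c$ of $\Delta$.
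\end{proposition}

\begin{proof}
Let $c$ be a generic point of $\{\Delta=0\}$ over a countable algebraically closed field of definition $\Bbbk_0$ of $V$, and let $[\bar p]\in B_c$. Choose $(p,w)\in Y^\circ(\bC((s)))$ with limit $(\bar p,-c\circ\bar p)$. For a derivation $\partial$ of $\bC$ over $\Bbbk_0$, the constant term of \eqref{eq:conormal} gives $\sum_jc_j\,\partial\bar p_j=0$. Since $L_c(\bar p)=0$, we get $\sum_j\bar p_j\,\partial c_j=0$. The vectors $\partial c$ span the tangent hyperplane of $\{\Delta=0\}$ at $c$. So $B_c$ is the single point $[\nabla\Delta(c)]$, and the first claim follows by biduality.

The vectors $c$ with $L_c|_V=0$ form a subspace of codimension at least two. So $c$ is admissible unless $\Delta$ is a coordinate, and Corollary~\ref{cor:bounds} gives the second claim.
\end{proof}

\section{Families of Scalings}\label{sec:families}

In this section we show that the ML bidegree cannot change under specialization unless the ML degree does. The residue computation in Step 2 below adapts a known argument: critical points can leave the torus only over rational hyperplanes of data \cite{Huh14,SV23}.

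\begin{theorem}\label{thm:family}
Let $C$ be a smooth irreducible curve, let $0\in C$, and let $t\mapsto c(t)$ be a morphism from $C$ to the set of admissible scalings. Then $b_i(c(0))\leq b_i(c(t))$ for all $i$ and general $t$. If $b_0(c(0))=b_0(c(t))>0$ for general $t$, then equality holds for all $i$.
\end{theorem}

\begin{proof}
Let $\cL\subset\bP^{n-1}\times\bP^{n-1}\times C$ be the closure of the image of $X\times C$ under $(p,w,t)\mapsto([p],[\pi_{c(t)}(p,w)],t)$. It is irreducible of dimension $n$ and flat over $C$. So its fibers have pure dimension $n-1$ and the same bidegree. Define rational functions $x_j=p_j/L_{c(t)}(p)$ on $\cL$.

\emph{Step 1: the components of the special fiber.} Let $\cL^\circ\subset\cL$ be the open set where $p_1\cdots p_nL_{c(t)}(p)\neq0$. Under this condition, the substitution
\[
u\mapsto\bigl(u-u_+\,c(t)\circ x,\ u_+\bigr)
\]
is a linear isomorphism from $\bC^n$ to $\{w_+=0\}\oplus\bC$. It identifies $\cL^\circ$ with an open subset of $\Lambda\times C$, where $\Lambda$ is the closure of
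\[
\{([p],[w:\lambda]):\ (p,w)\in Y^\circ,\ \lambda\in\bC^*\}.
\]
The variety $\Lambda$ is irreducible and does not depend on $t$. Hence the fiber of $\cL^\circ$ over any $t$ is reduced, and it is a dense open subset of $\cL_{c(t)}$.

The complement $\cL\setminus\cL^\circ$ has dimension at most $n-1$, so it contains a component of the fiber for only finitely many $t$. Thus the general fiber of $\cL$ has cycle $[\cL_{c(t)}]$. The fiber over $0$ has cycle $[\cL_{c(0)}]$ plus an effective sum of components $W$ disjoint from $\cL^\circ$. This proves the inequalities.

Now suppose that both ML degrees equal $\mu>0$. We must show that there is no such $W$.

\emph{Step 2: zeros and poles of $x$.} The field $\bC(\cL)$ has degree $\mu$ over the function field of $\bP^{n-1}\times C$, where $\bP^{n-1}$ is the space of data. Let $\cN$ be the normalization of $\bP^{n-1}\times C$ in $\bC(\cL)$. For a prime divisor $\Theta$ of $\cN$ put
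\[
v_\Theta=(\ord_\Theta x_1,\dots,\ord_\Theta x_n)\in\bZ^n.
\]
The prime divisors over $t=0$ correspond to the extensions to $\bC(\cL)$ of the valuation of $\bP^{n-1}\times\{0\}$. Their residue degrees add up to at most $\mu$. By Step 1, the divisor $\cL_{c(0)}$ defines one such extension. Its residue degree is $\mldeg(V^{c(0)})=\mu$. So it is the only one, and it has $v_\Theta=0$.

Next let $\Theta$ dominate $C$. We claim that $\langle u,v_\Theta\rangle=0$ on $\Theta$. Normalize $u$ so that it is regular and nonzero at the generic point of $\Theta$. The likelihood equations say that $\sum_ju_j\,dx_j/x_j$ vanishes on each fiber of $\cL^\circ$. Viewing $t$ as a local coordinate on $C$, we get
\[
\sum_ju_j\frac{dx_j}{x_j}\wedge dt=0 .
\]
Multiply by a local equation $z$ of $\Theta$ and evaluate at a general point of $\Theta$. The result is $\langle u,v_\Theta\rangle\,dz\wedge dt=0$. Since $t$ is not constant on $\Theta$, we have $dz\wedge dt\neq0$ there. This proves the claim.

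\emph{Step 3: a dimension count.} Suppose that $W$ exists. Choose a discrete valuation $\nu$ of $\bC(\cL)$ with center $W$, and put $v=(\nu(x_1),\dots,\nu(x_n))$. If $v$ were zero, then $x$ would specialize to a point of the torus with $L_{c(0)}(x)=1$, and $W$ would meet $\cL^\circ$. Hence $v\neq0$.

Let $U$ be the image of $W$ in the space of data, and let $\zeta\in\cN$ be the center of $\nu$. The residue field of $\zeta$ is finite over $\bC(U)$. Let $S\subset\bQ^n$ be the span of the vectors $v_\Theta$ with $\zeta\in\Theta$. By Step 2, every point of $U$ is orthogonal to $S$, so
\[
\dim U\leq n-1-\dim S .
\]
For $m\in\bZ^n\cap S^\perp$, the monomial $x^m$ has no zero or pole through $\zeta$. It is therefore a unit in the normal local ring of $\zeta$. So $\nu(x^m)=0$, and the residue of $x^m$ is algebraic over $\bC(U)$. In particular $v\in S$.

Inside the residue field of $\nu$, the field $\bC(W)$ is generated over $\bC(U)$ by residues of ratios $x_i/x_j$ of valuation zero. These are monomials with exponents in $\bZ^n\cap v^\perp$. The quotient of this lattice by $\bZ^n\cap S^\perp$ has rank $\dim S-1$. Hence
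\[
\dim W\leq\dim U+\dim S-1\leq n-2 .
\]
This contradicts $\dim W=n-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
The ML degree and the multiplicity of $E_V$ are constant on a dense open subset of $Z$. Choose an irreducible curve in $Z$ through $c$ that meets this subset, and apply Theorem~\ref{thm:family} to its normalization. It shows that $b_0$ drops at $c$ if and only if $b_0+\dots+b_r$ does. By Theorem~\ref{thm:identity}, the sum drops if and only if the multiplicity rises.
\end{proof}

\begin{example}
The positivity hypotheses in Theorem~\ref{thm:main} are needed. The toric plane $V=\{p_1=p_2,\ p_3=p_4\}\subset\bP^4$ has $N=1$ and $E_V=(c_1+c_2)(c_3+c_4)c_5$. All scalings with $c_1+c_2=0$ have $\mu=0$ and $\delta=1$, but the multiplicity rises from one to two where $c_3+c_4=0$.
\end{example}

\section{Veronese Embeddings}\label{sec:veronese}

We first recover the ML degree exactly. Let $V_k\subset\bP^{n^k-1}$ be the image of $V$ under $p\mapsto p^{\otimes k}$. It is the model for $k$ independent draws from one distribution in $V$. If $V$ is toric, let $kA$ be the set of all sums of $k$ columns of $A$.

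\begin{theorem}\label{thm:exact}
For every admissible $c$,
\[
\mldeg(V^c)=\sum_{k=1}^{r+1}(-1)^{k-1}\binom{r+1}{k}\bigl(\deg E_{V_k}-\mult_{c^{\otimes k}}E_{V_k}\bigr).
\]
If $V$ is toric and $f=\sum_jc_j\theta^{a_j}$, then
\[
\mldeg(V^c)=\sum_{k=1}^{r+1}(-1)^{k}\binom{r+1}{k}\mult_{f^k}E_{kA}.
\]
\end{theorem}

\begin{proof}
We have $L_{c^{\otimes k}}(p^{\otimes k})=L_c(p)^k$. So the likelihood function of the scaled variety $V_k$ for data $\tilde u$ pulls back, up to a constant, to $p^u/L_c(p)^{u_+}$. Here $\tilde u\mapsto u$ is the surjective linear map that counts how often each state was drawn. For $i\leq r$, this map sends a general $i$-plane isomorphically onto a general $i$-plane. General hyperplane sections of $V_k$ are sections of $V$ by general forms of degree $k$. Hence the ML bidegree of the scaled variety $V_k$ has coefficients $k^ib_i(c)$. Theorem~\ref{thm:identity} gives
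\[
\deg E_{V_k}-\mult_{c^{\otimes k}}E_{V_k}=\sum_{i=0}^rb_i(c)\,k^i .
\]
The right side is a polynomial in $k$ of degree at most $r$ with constant term $\mldeg(V^c)$. Its $(r+1)$st finite difference vanishes, which is the first formula.

In the toric case, $\deg E_{V_k}=(r+1)k^r\deg V$. This polynomial has constant term zero, so it contributes nothing to the sum. Moreover $E_{V_k}$ is the pullback of $E_{kA}$ under the surjective linear map that collects equal monomials. This map sends $c^{\otimes k}$ to $f^k$, and pulling back along it preserves multiplicities.
\end{proof}

Multiplicities add over products. So the toric formula writes the ML degree as a sum of separate contributions from the discriminants of the faces. The question of how these discriminants combine to produce the drop was raised in \cite[Section 7.2]{ABB19}.

Next we show that the bounds in Theorem~\ref{thm:main}(a) are optimal over their whole range.

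\begin{theorem}\label{thm:range}
Fix $r\geq1$. As $V$ runs over varieties of dimension $r$ and $c$ over admissible scalings, the points $\bigl(\mldeg(V^c)/N,\ \mult_cE_V/N\bigr)$ form a dense subset of
\[
\Bigl\{(x,y):\ 0\leq x\leq1,\quad1-x\leq y\leq\sum_{i=1}^r\bigl(1-x^{i/r}\bigr)\Bigr\}.
\]
Scaled Veronese varieties already give a dense subset.
\end{theorem}

\begin{proof}
All the points lie in the region by Corollary~\ref{cor:bounds}. Let $V$ be the embedding of $\bP^r$ by the monomials of degree $k$, so that $N=k^r$. A scaling is a form $F(z_0,\dots,z_r)$ of degree $k$ with no zero coefficient. Up to a linear change of the target, its toric polar map is $[z_0\partial_0F:\dots:z_r\partial_rF]$. On a resolution of this map, let $\eta$ and $\omega$ be the hyperplane classes of the source $\bP^r$ and of the target. Put $d_i=\eta^{r-i}\omega^i$. Then $b_{r-i}=k^{r-i}d_i$, and Theorem~\ref{thm:identity} gives
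\begin{equation}\label{eq:xy}
x=\frac{d_r}{k^r},\qquad y=\sum_{i=1}^r\Bigl(1-\frac{d_i}{k^i}\Bigr).
\end{equation}

Choose integers $2\leq m\leq l<k$. Let $g$ be general among the forms of degree $l$ with multiplicity $m$ at a point $q$. The hypersurface $\{g=0\}$ is smooth away from $q$, and its projectivized tangent cone at $q$ is smooth. Let $L$ be a general linear form, and put $F=L^{k-l}g$ and $T=\{L=g=0\}$. Now make a general linear change of coordinates. Then $q$ lies in the torus, and $\{L=0\}$, $\{g=0\}\setminus\{q\}$ and $T$ are transverse to all torus orbits. Also $F$ has no zero coefficient, since the $\mathrm{GL}_{r+1}$-orbit of a nonzero form spans the space of forms.

After removing the factor $L^{k-l-1}$, the toric polar map is given by the forms
\[
\varphi_j=(k-l)\,g\,z_j\partial_jL+L\,z_j\partial_jg
\]
of degree $l+1$. Their sum is $kLg$. By transversality, the vector $(z_j\partial_jL)_j$ is nonzero on $\{L=0\}$, the vector $(z_j\partial_jg)_j$ is nonzero on $\{g=0\}\setminus\{q\}$, and the two vectors are independent on $T$. So away from $q$ the $\varphi_j$ generate the ideal $(L,g)$ of $T$. Near $q$ they generate the ideal of the partial derivatives of $F$. Since the projectivized tangent cone is smooth, this ideal pulls back to the ideal of $(m-1)D_q$ on the blow-up of $q$, where $D_q$ is the exceptional divisor. Blowing up $T$ and $q$ therefore resolves the map, and
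\[
\omega=\omega_0-(m-1)D_q,\qquad\omega_0=(l+1)\eta-D_T,
\]
where $D_T$ is the exceptional divisor over $T$.

On the blow-up of $T$ alone, the strict transforms of $\{L=0\}$ and $\{g=0\}$ are disjoint. Their classes are $\omega_0-l\eta$ and $\omega_0-\eta$, so $(\omega_0-l\eta)(\omega_0-\eta)=0$. Together with $\eta^r=1$ and $\eta^{r-1}\omega_0=l+1$, this recurrence gives $\eta^{r-i}\omega_0^i=1+l+\dots+l^i$. The divisor $D_q$ affects only the top power, and we obtain
\[
d_i=1+l+\dots+l^i\quad(i<r),\qquad d_r=1+l+\dots+l^r-(m-1)^r .
\]
Let $k\to\infty$ with $l/k\to\rho$ and $m/k\to\sigma$, where $0\leq\sigma\leq\rho\leq1$ are arbitrary. The point \eqref{eq:xy} tends to
\[
x=\rho^r-\sigma^r,\qquad y=1-x+\sum_{i=1}^{r-1}(1-\rho^i).
\]
For fixed $x$, the parameter $\rho$ runs through $[x^{1/r},1]$, and $y$ runs through the whole interval in the statement.
\end{proof}

\begin{example}
Let $F=g^a$, where $g$ is a general form of degree $l$. The toric polar map is a morphism given by forms of degree $l$, so $d_i=l^i$. By \eqref{eq:xy}, $x=a^{-r}$ and $y=\sum_{i=1}^r(1-a^{-i})$. These points lie exactly on the upper boundary. As $a\to\infty$, the ratio $\mult_cE_V/\delta$ tends to $r$.
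\end{example}

\section{Segre Embeddings and Joins}\label{sec:segre}

The bound $\binom{\delta+1}2$ in Theorem~\ref{thm:main}(a) is attained for every $\delta\geq1$.

\begin{example}\label{ex:segre}
Let $V$ be the Segre embedding of $\bP^1\times\bP^\delta$, of degree $N=\delta+1$. A scaling is a $2\times(\delta+1)$ matrix, and $E_V$ is the product of its entries and its $2\times2$ minors \cite{GKZ94}. The all-ones matrix gives the independence model, which has ML degree one, so the drop is $\delta$. Each of the $\binom{\delta+1}2$ minors has a simple zero at this matrix.
\end{example}

Finally, we show that no invariant of the singularity of $E_V$ at $c$ computes the ML degree, even for a fixed toric variety.

\begin{proposition}\label{prop:germ}
There are a toric threefold $V$ and scalings $c,c'$ such that the germs of $E_V$ at $c$ and $c'$ differ by an analytic change of coordinates, while $\mldeg(V^c)=8$ and $\mldeg(V^{c'})=9$.
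\end{proposition}

\begin{proof}
Let $V\subset\bP^9$ be the join of two rational normal quartics. A scaling is a polynomial $f=f_1(\theta_1)+\theta_3f_2(\theta_2)$, where $f_1$ and $f_2$ are quartics with nonzero coefficients. For generic data, the likelihood equation for $\theta_3$ forces $f_1f_2\neq0$. In the coordinates $\theta_1,\theta_2$ and $z=\theta_3f_2/f_1$, the likelihood function is a product
\[
\bigl(\theta_1^{s_1}f_1^{s_3-u_+}\bigr)\cdot\bigl(\theta_2^{s_2}f_2^{-s_3}\bigr)\cdot\bigl(z^{s_3}(1+z)^{-u_+}\bigr)
\]
with generic $s_1,s_2,s_3,u_+$. So the ML degree is $n_1n_2$, where $n_i$ is the number of distinct roots of $f_i$. By Theorem~\ref{thm:main}(a) and Proposition~\ref{prop:factors}, $E_V$ is a monomial times $\operatorname{disc}(f_1)^4\operatorname{disc}(f_2)^4$.

For $c$, let $f_1$ have two double roots and let $f_2$ have four simple roots. For $c'$, let each $f_i$ have one double root and two simple roots. The ML degrees are $2\cdot4$ and $3\cdot3$. In either case, splitting the quartics into coprime factors gives local coordinates in which the discriminants $z_1,z_2$ of the two degenerating quadratic factors are coordinate functions. Then $E_V$ is a unit times $z_1^4z_2^4$, and the unit can be absorbed into $z_1$.
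\end{proof}

\end{document}
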